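\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Superlinear upper bound on the gap of the weakly coupled zig-zag spin-1/2 chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spin-1/2 Heisenberg chain with first-neighbor exchange $\kappa_1$ and second-neighbor exchange $\kappa_2$ in the limit $|\kappa_1|\ll\kappa_2$. Field theory predicts that frustration makes the gap of this system vanish faster than the interchain coupling $\kappa_1$, in contrast with the ordinary ladder. We prove this on the lattice. For either sign of $\kappa_1$, and uniformly in the length of the ring, there is an eigenstate with wavevector transfer close to $\pm\pi/2$ and excitation energy at most $C\kappa_2|\kappa_1/\kappa_2|^{61/60}$. The proof applies a Lieb-Schultz-Mattis twist to only one of the two chains, after a unitary dressing. The cost of the twist is controlled by a multiscale estimate based on reflection positivity. The bound extends to every finite-range interchain exchange that vanishes at the N\'eel wavevector. The exponential law predicted by the renormalization group remains unproved.
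\end{abstract}
\maketitle

\section{Introduction}

Most of what is believed about frustrated antiferromagnetic chains comes from continuum field theory and from numerical work. Theorems are scarce, because frustration destroys both the integrability of the Heisenberg chain and the positivity of its path integral. They mostly concern special couplings, such as the Majumdar-Ghosh point,\cite{MG,AKLT} or follow from symmetry alone, like the Lieb-Schultz-Mattis (LSM) theorem.\cite{LSM}

Here we study the ring of $N$ spins $\frac12$ with Hamiltonian
\begin{equation}
\label{hamil}
H=\kappa_1\sum_i{\bf S}_i\cdot{\bf S}_{i+1}+\kappa_2\sum_i{\bf S}_i\cdot{\bf S}_{i+2},
\qquad \kappa_2>0,
\end{equation}
for small $\kappa=\kappa_1/\kappa_2$. It consists of two critical chains joined by zig-zag bonds. In an ordinary ladder the gap is predicted to be linear in the interchain coupling, up to logarithms.\cite{Shelton} White and Affleck\cite{WA} and Allen and S\'en\'echal\cite{AS} argued that the zig-zag geometry removes the operator responsible for this. They found two dimerized ground states and a mass of order $\kappa_2e^{-{\rm const}/\kappa}$ for $\kappa>0$, and Ref.~\onlinecite{AS} conjectured that the chain is critical for $\kappa<0$. Nersesyan, Gogolin and Essler\cite{NGE} then identified a further marginal interaction. With it included, Itoi and Qin\cite{IQ} obtained a gap of order $\exp(-{\rm const}\,|\kappa|^{-2/3})$ for both signs (see also Ref.~\onlinecite{Furukawa}). Such gaps are beyond numerical resolution, and a gapless phase has also been proposed.\cite{Soos}

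All these predictions rest on a continuum description. As far as we know, even their common qualitative content, that the gap is of smaller order than $\kappa_1$, has not been proved. The LSM theorem does not help: the low-lying state that it provides has wavevector transfer $\pi$, and in a dimerized chain this is just the second ground state. We shall prove the following.

\medskip\noindent{\bf Theorem.} {\it There are constants $C,\kappa_0>0$ with the following property. Let $0<|\kappa|\le\kappa_0$, let $N\ge8|\kappa|^{-61/60}$ be a multiple of four, and let $q_0$ be the wavevector of a ground state of (\ref{hamil}), of energy $E_{\rm gs}$. Then $H$ has an eigenstate whose energy $E$ and wavevector $q$ satisfy}
\begin{equation}
\label{main}
E-E_{\rm gs}\le C\kappa_2|\kappa|^{61/60},\qquad |\cos(q-q_0)|\le C|\kappa|^{1/2}.
\end{equation}

This eigenstate cannot belong to a dimerized doublet, whose wavevectors are $q_0$ and $q_0+\pi$. The gap $\Delta$ above such a doublet therefore obeys $\Delta\le C\kappa_2|\kappa|^{61/60}$ in the thermodynamic limit, and $\Delta/\kappa_1\to0$ as $\kappa_1\to0$. The bound is far weaker than the laws quoted above. Its interest is that it holds for the lattice model with no assumption on the continuum limit, and that its exponent exceeds one.

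The paper is organized as follows. In Sect.~\ref{lowS} we collect three estimates on the uncoupled chains and show that local expectation values on a long ring can be bounded on a short one. In Sect.~\ref{scaleS} we iterate this reduction over length scales. The main result of that section, Eq.~(\ref{Vbound}), shows that the slow part of the zig-zag interaction is small in every low-energy state. In Sect.~\ref{dressS} the fast part is removed by a unitary transformation. In Sect.~\ref{twistS} we twist one chain relative to the other and complete the proof. Sect.~\ref{discS} treats the dimerization and other ladders, and states what is left open. Two of the single-chain estimates are proved in Appendices A and B.

\section{Low-energy states of two spin chains}
\label{lowS}

\subsection{Estimates for the uncoupled chains}

We set $\kappa_2=1$ and divide the ring into $L=N/2$ cells. Cell $j$ contains a spin ${\bf S}_j$ of the first chain and a spin ${\bf S}'_j$ of the second. All rings below have even $L$. Then
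\begin{equation}
H=H_0+\kappa V,\qquad H_0=h+h',\qquad h=\sum_j{\bf S}_j\cdot{\bf S}_{j+1},
\end{equation}
where $h'$ is the copy of $h$ on the second chain and
\begin{equation}
V=\sum_jV_j,\qquad V_j={\bf b}_j\cdot{\bf S}'_j,\qquad {\bf b}_j={\bf S}_j+{\bf S}_{j+1}.
\end{equation}
Let $t$ be the translation by one cell, $E_L$ the lowest eigenvalue of $h$, and $e_0=\lim E_L/L$. The {\it excess} of a state is
\begin{equation}
\varepsilon=\av{H_0-2E_L}/L .
\end{equation}
Constants $C,c>0$ may change from line to line and never depend on $\kappa$ or $L$.

The first estimate is Gaussian domination.\cite{DLS,KLS} For real numbers $f_j$ and any spin component $a$,
\begin{equation}
\label{GD}
h+\sum_jf_jb^a_j\ \ge\ E_L-\tfrac12\sum_jf_j^2 .
\end{equation}
(The part of $f$ proportional to $(-1)^j$ drops out of the left side. After a sublattice rotation the rest is the gradient field used in Ref.~\onlinecite{KLS}.) We need three consequences.

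(i) The operators $S'^a_j$ with fixed $a$ commute with each other and with the first chain, so we may take $f_j=\lambda S'^a_j$. This gives $|\av{\sum_jb^a_jS'^a_j}|\le L(\varepsilon/|\lambda|+|\lambda|/8)$. Hence, in any state,
\begin{equation}
\label{Vcrude}
|\av V|\le 3L\sqrt{\varepsilon/2}.
\end{equation}

(ii) On the subspace $h-E_L\le{\cal E}$, rescaling $f$ in (\ref{GD}) shows that the compression of $\sum f_jb^a_j$ has norm at most $(2{\cal E}\sum f_j^2)^{1/2}$. For unit vectors $u,v$ in this subspace, we take $f_j$ to be the real, and then the imaginary, part of $\av{u|b^a_j|v}$. This gives
\begin{equation}
\label{bmat}
\sum_j|\av{u|b_j^a|v}|^2\le4{\cal E}.
\end{equation}

(iii) Let $m=R^{-1}\sum_{j=1}^RS^z_j$, with $L\ge2R$. In a $t$-invariant state,
\begin{equation}
\label{mbound}
\av{m^2}\le C(\varepsilon+1/R).
\end{equation}
To see this, take $\lfloor L/R\rfloor$ disjoint blocks $B$ of $R$ bonds and put $N_B=\sum_{j\in B}b^z_j$. Delete from $h$ the spin-flip terms that change some $N_B$. There are at most four per block, so $h$ changes by at most $2L/R$ in norm. Its compression to each joint eigenspace of the $N_B$ is unchanged. On that eigenspace we apply (\ref{GD}) with $f_j=-N_B/R$ for $j\in B$, and find $\sum_BN_B^2/2R\le h-E_L+2L/R$. Since $N_B$ is a translate of $2Rm$ up to a bounded operator, (\ref{mbound}) follows.

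The second estimate concerns charged operators. We say that $X$ has charges $(p,p')$ if it changes the total $S^z$ of the two chains by $p$ and $p'$. Suppose that $X$ acts on $\ell$ consecutive cells and that $\nu$ of its two charges are nonzero. If $\Pi$ projects on $H_0-2E_L\le K/L$, then
\begin{equation}
\label{MS}
\|\Pi X\Pi\|\le Ce^{2K}\|X\|\,(\ell/L)^{\nu\theta},\qquad
\theta=\frac1{\pi\sqrt2}=0.22507\ldots
\end{equation}
This is proved in Appendix A.

The third estimate, proved in Appendix B, is that for some constant $\gamma\ge1$ and all even $L$,
\begin{equation}
\label{torus}
\Tr e^{-L(h-e_0L)}\le e^{\gamma}.
\end{equation}
It implies $E_L\ge e_0L-\gamma/L$. It also bounds the number of levels below $e_0L+K/L$ independently of $L$.

\subsection{Reduction to a short ring}

A block cut out of a long ring has a boundary energy of order one, which would swamp the energies of interest. We avoid this cost by joining the block to its mirror image. The device is a form of the reflection argument of Refs.~\onlinecite{KLS} and \onlinecite{LS}.

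\medskip\noindent{\bf Lemma 1.} {\it Take a pure state of the two chains on a ring of $L\ge2n$ cells, and let $\rho_x$ be its density matrix on the cells $x+1,\dots,x+n$. There are unit vectors $\Psi_x$ on the ring of $2n$ cells, with density matrix $\rho_x$ on the cells $1,\dots,n$, such that}
\begin{equation}
\label{glue}
\sum_{x=1}^L\av{\Psi_x|H_0|\Psi_x}\le2n\av{H_0}.
\end{equation}

\noindent{\it Proof.} Write $\rho_x=\sum_\alpha w_\alpha|\alpha\rangle\langle\alpha|$ and set $\Psi_x=\sum_\alpha\sqrt{w_\alpha}\,|\alpha\rangle\otimes\Theta|\alpha\rangle$. Here $\Theta$ is time reversal followed by the reflection $j\to2n+1-j$. The mirror half has the same bond energies as the block. If $\sigma$ is a spin component at an end of the block, its correlation with its mirror image is $-Q_{\rho_x}(\sigma)$, where
\[
Q_\rho(\sigma)=\Tr(\rho^{1/2}\sigma\rho^{1/2}\sigma)\ge0 .
\]

On the long ring, let $\sigma$ and $\tilde\sigma$ be the spin components facing each other across the bond between the blocks $x$ and $x+n$. Let $\rho^c$ be the density matrix of the complement of block $x$. The Schmidt decomposition and the Schwarz inequality give $|\av{\sigma\tilde\sigma}|^2\le Q_{\rho_x}(\sigma)Q_{\rho^c}(\tilde\sigma)$. Now $Q_\rho$ is concave in $\rho$.\cite{WY} Averaging $\rho^c$ over the unitaries acting outside block $x+n$ therefore shows that $Q_{\rho^c}(\tilde\sigma)\le Q_{\rho_{x+n}}(\tilde\sigma)$. Thus
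\[
-Q_{\rho_x}(\sigma)-Q_{\rho_{x+n}}(\tilde\sigma)\le2\av{\sigma\tilde\sigma}.
\]
We sum this over $x$, the two chains and the three components. The junctions then contribute at most $2\av{H_0}$ to the left side of (\ref{glue}). The other bonds contribute exactly $2(n-1)\av{H_0}$. $\square$

\medskip
Applied to the ground state with $L\to\infty$, the lemma gives $E_{2n}\le2ne_0$. For $L\ge2n$ we define
\begin{equation}
G_{L,n}=H_0-2e_0L+\gamma L/n^2 .
\end{equation}
The two bounds on $E_L$ imply
\begin{equation}
\label{Gprop}
G_{L,n}\ge\frac{L}{2n^2},\qquad
H_0-2E_L\le G_{L,n}\le H_0-2E_L+\frac{\gamma L}{n^2}.
\end{equation}

Consider a family of Hermitian operators $Y_j$, defined on each ring. We say that it has {\it strength $B$ at scale $n$} if
\begin{equation}
\label{strength}
\sum_jw_jY_j\le B\,G_{L,n}
\end{equation}
for all even $L\ge2n$ and all real $w_j$ with $|w_j|\le1$. In field-theoretical language, a strength $n^{2-x}$ corresponds to a scaling dimension $x$. By (\ref{Gprop}), any family has strength $2n^2\max\|Y_j\|$.

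We call the family {\it local at scale $n$} if, on every such ring, $\|Y_j-t^jY^\circ t^{-j}\|\le C_0/n^2$. Here $Y^\circ$ is a fixed Hermitian operator acting within distance $n/5$ of cell $0$, and $C_0$ is an absolute constant.

\medskip\noindent{\bf Lemma 2.} {\it Let $Y$ be local at scale $n\ge20$. If (\ref{strength}) holds on the single ring $L=2n$, then $Y$ has strength $4B+10C_0$ at scale $n$.}

\medskip\noindent{\it Proof.} By (\ref{Gprop}), exchanging $Y$ and the translates of $Y^\circ$ changes $B$ by at most $2C_0$. Each block of $n$ cells contains the same number $n'\ge n/2$ of these translates. We apply the hypothesis to $\Psi_x$, keeping the weights of the translates inside the block and setting the others to zero. Summing over $x$ and using (\ref{glue}), we obtain
\[
n'\sum_jw_j\av{t^jY^\circ t^{-j}}\le(B+2C_0)\sum_x\av{\Psi_x|G_{2n,n}|\Psi_x}\le2n(B+2C_0)\av{G_{L,n}} .
\]
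This holds in every pure state of the long ring, which proves the claim. $\square$

\section{Time averaging and multiscale analysis}
\label{scaleS}

We now pass from scale $n/M$ to scale $n$, where $M\ge20$ is a large integer. On the ring of $2n$ cells, only finitely many low-lying states need to be examined directly. The others are controlled by the estimate at the preceding scale. Iterations of this kind are familiar from elliptic regularity theory.\cite{Campanato}

Write $Y(s)=e^{isH_0}Ye^{-isH_0}$. Let $H_0^{[r]}$ be the sum of the terms of $H_0$ within distance $r$ of cell $j$, and let $V_j^{[r]}(s)$ be the operator $V_j$ evolved with $H_0^{[r]}$. The Lieb-Robinson bound\cite{LR} provides an absolute constant $v\ge1$ such that
\begin{equation}
\label{LR}
\|V_j(s)-V_j^{[r]}(s)\|+\big\|[H_0-H_0^{[r]},V_j^{[r]}(s)]\big\|\le Ce^{v|s|-r}.
\end{equation}
By the {\it average at scale $n$} of a family $Y$ we mean
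\begin{equation}
\bar Y_j=\frac1\tau\int_0^\tau Y_j(s)\,ds,\qquad\tau=\frac n{20v}.
\end{equation}
On the ring of $2n$ cells, put $D=G_{2n,n}\ge1/n$ and let $P$ project on $D\le2M^2/n$. By (\ref{torus}), the rank of $P$ is at most $e^{2\gamma+4M^2}$, whatever the value of $n$. Define
\begin{equation}
a(n)=\max_{|w_j|\le1}\Big\|P\sum_jw_jY_jP\Big\| .
\end{equation}
Time averaging does not increase $a(n)$.

\medskip\noindent{\bf Lemma 3.} {\it There is a constant $C_1$, independent of $M$, with the following property. Let $Y$ have strength $B$ at scale $n/M$. If $Y$ is local at scale $n$, it has strength
\begin{equation}
\label{stepA}
C_1\,[\,MB+na(n)+1\,]
\end{equation}
at scale $n$. If $\bar Y$ is local at scale $n$, it has strength
\begin{equation}
\label{stepB}
C_1\,[\,B+na(n)+1\,]
\end{equation}
at scale $n$.}

\medskip\noindent{\it Proof.} By Lemma 2 it suffices to work on the ring of $2n$ cells. Let $Z=\sum w_jY_j$ and $F=D^{-1/2}ZD^{-1/2}$. We must bound $\|F\|$. The hypothesis gives
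\begin{equation}
\label{hyp}
\pm Z\le BD',\qquad D'=D+2\gamma M^2/n .
\end{equation}
Let $P_1$, $P_2$ and $P_3$ project on $D\le M^2/n$, on $M^2/n<D\le2M^2/n$ and on $D>2M^2/n$, so that $P=P_1+P_2$. We have $D'\le(1+2\gamma)D$ on the range of $P_2+P_3$, and $D'\le(1+2\gamma)M^2D$ on the range of $P_1$. Therefore
\begin{align}
\|PFP\|&\le na(n),\nonumber\\
\|(P_2+P_3)F(P_2+P_3)\|&\le(1+2\gamma)B,\label{blocks}\\
\|P_3FP_1\|&\le(1+2\gamma)MB.\nonumber
\end{align}
These blocks and their adjoints cover all of $F$, which proves (\ref{stepA}).

The first two bounds in (\ref{blocks}) also hold for the average $\bar F$. For the third, put $F_{31}=P_3FP_1$. Then $\|[H_0,\bar F_{31}]\|\le2\|F_{31}\|/\tau$. The energies in the ranges of $P_3$ and $P_1$ are separated by at least $M^2/n$, so
\[
\bar F_{31}=\int_0^\infty e^{-sH_0}[H_0,\bar F_{31}]e^{sH_0}\,ds,\qquad
\|\bar F_{31}\|\le\frac{40v}{M^2}\|F_{31}\|.
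\]
This removes the factor $M$ and proves (\ref{stepB}). $\square$

\medskip
We now fix $M$ once and for all, so that
\begin{equation}
\label{Mchoice}
2C_1\le M^\delta,\qquad\delta=1/250 .
\end{equation}
From here on, constants may depend on $M$, and the scales $n$ and $T$ are powers of $M$.

The first application is to the interchain interaction. Let $V^{(1)}_j=V_j$, and let $V_j^{(k)}$ be the average of $V_j^{(k-1)}$ at scale $M^k$. We stop at $M^k=T$ and call the result the {\it slow part} of $V_j$:
\begin{equation}
V^<_j=\int\mu(ds)\,V_j(s).
\end{equation}
The probability measure $\mu$ is supported in $[0,T/10v]$. By (\ref{LR}) with $r=n/5$, the family $V^{(k)}$ is local at every scale $n\ge M^k$, with an error $Ce^{-n/10}$.

To estimate $a(n)$, we use a basis of the range of $P$ made of products $u\otimes u'$ of eigenvectors of $h$ and $h'$. By (\ref{Gprop}), each factor has excitation energy at most $2M^2/n$. We apply (\ref{bmat}) to $b_j^x$, and (\ref{MS}) with $\nu=1$ to the two terms of $S'^x_j=(S'^+_j+S'^-_j)/2$:
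\[
\Big|\sum_jw_j\av{u_1|b^x_j|u_2}\av{u'_1|S'^x_j|u'_2}\Big|
\le Cn^{-1/2}\,\big(2n\cdot n^{-2\theta}\big)^{1/2}\le Cn^{-\theta}.
\]
The other two components follow by rotation. Since $P$ has bounded rank, $a(n)\le Cn^{-\theta}$ for $V$ and for all its averages.

Let $B_k$ be the strength obtained at scale $M^k$, starting from $B_1\le C$. For $M^k\le T$, Eq.~(\ref{stepB}) gives
\[
B_k\le C_1B_{k-1}+CM^{k(1-\theta)} .
\]
Since $C_1\le\frac12M^{1-\theta}$, the strength of $V^<$ at scale $T$ is at most $CT^{1-\theta}$. Beyond that scale we no longer average, and (\ref{stepA}) gives
\[
B_k\le M^{1+\delta}B_{k-1}+CM^{k(1-\theta)} .
\]
Summing the geometric series, we conclude that for $n\ge T$ and $L\ge2n$,
\begin{equation}
\label{Vbound}
\pm V^<\le C\,T^{-\theta}\,n^{1+\delta}\,G_{L,n},\qquad V^<=\sum_jV_j^< .
\end{equation}
In a state of excess $\varepsilon\sim n^{-2}$, this improves on (\ref{Vcrude}) by the factor $T^{-\theta}n^\delta$.

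The second application is to charged operators. Let $Y_j$ be the translates of a Hermitian operator acting within distance $T$ of cell $0$. Suppose that it is a sum of components with charges $(p,-p)$, where $p=\pm1,\pm2$. Normalize it to $\|Y_j\|=1$. The family is local at every scale $n\ge MT$, and has strength $2n^2$ at $n=MT$. Eq.~(\ref{MS}) with $\nu=2$ gives $a(n)\le Cn(T/n)^{2\theta}$. Since $C_1M\le\frac12M^{2-2\theta}$, the term $na(n)$ dominates the recursion (\ref{stepA}). Restoring the norm, we obtain for $n\ge MT$ and $L\ge2n$
\begin{equation}
\label{Xbound}
\pm\sum_jY_j\le C\,\|Y_0\|\,n^2(T/n)^{2\theta}\,G_{L,n}.
\end{equation}

\section{The dressed Hamiltonian}
\label{dressS}

Let $\Psi$ be a ground state of $H$ with wavevector $q_0$. The product of the singlet ground states\cite{LM} of $h$ and $h'$ has $\av V=0$, so $E_{\rm gs}\le2E_L$. By (\ref{Vcrude}), the excess of $\Psi$ then obeys $\varepsilon\le3|\kappa|\sqrt{\varepsilon/2}$, that is,
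\begin{equation}
\label{apriori}
\varepsilon\le\tfrac92\kappa^2 .
\end{equation}

A twist of one chain over a length $R$ would at this stage cost $C(1/R+R\kappa^2)$, which only bounds the gap by $C|\kappa|$. The term $R\kappa^2$ comes mostly from short-distance correlations between the chains. We remove these by a Schrieffer-Wolff transformation\cite{SW} whose generator is filtered in time, as in quasi-adiabatic continuation.\cite{HW} We choose the powers $T$ and $n$ of $M$, and the length $R$, by
\begin{equation}
\label{scales}
T\le|\kappa|^{-1/6}<MT,\qquad n\le|\kappa|^{-1}<Mn,\qquad R=\lceil|\kappa|^{-61/60}\rceil .
\end{equation}
The hypothesis of the theorem ensures that $L\ge2R\ge2n$.

Define
\begin{equation}
A=\sum_jA_j,\qquad A_j=\int_0^\infty\mu\big((s,\infty)\big)\,V_j^{[T/5]}(s)\,ds,\qquad
\tilde V_j=V_j+i[H_0,A_j].
\end{equation}
The operator $A_j$ acts within distance $T/5$ of cell $j$, and $\|A_j\|\le CT$. An integration by parts and (\ref{LR}) give
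\begin{equation}
\label{tail}
\|\tilde V_j-V_j^<\|\le Ce^{-T/10}.
\end{equation}

Let $W=e^{i\kappa A}$, which commutes with $t$. Write ${\cal D}Y=i[Y,A]$, so that ${\cal D}H_0=\tilde V-V$ with $\tilde V=\sum\tilde V_j$. Then
\begin{equation}
\label{expand}
H'=W^\dagger HW=H_0+\kappa\tilde V+\kappa^2\sum_jX_j+\sum_{k\ge3}\kappa^k\sum_jH^{(k)}_j,
\end{equation}
where
\begin{equation}
X_j=\tfrac12{\cal D}(V_j+\tilde V_j),\qquad
H_j^{(k)}={\cal D}^{k-1}\Big(\frac{\tilde V_j-V_j}{k!}+\frac{V_j}{(k-1)!}\Big).
\end{equation}
The $k$th application of ${\cal D}$ involves at most $CkT$ terms of $A$, and enlarges the support by at most $2T/5$ on each side. Hence $X_j$ acts within distance $T$ of cell $j$, $H_j^{(k)}$ acts within distance $kT$, and
\begin{equation}
\label{norms}
\|X_j\|\le CT^2,\qquad\|H_j^{(k)}\|\le(CT^2)^{k-1}.
\end{equation}
The series converges for small $\kappa$, because $|\kappa|T^2\le|\kappa|^{2/3}$. We denote by $H''$ the sum of the first three terms of (\ref{expand}).

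We split $X_j=X_j^0+X_j^{\rm ch}$, where $X^0_j$ is the average of $X_j$ over rotations of the first chain about the $z$ axis. The operator $X_j$ is bilinear in the interchain coupling and conserves the total $S^z$. The components of $X_j^{\rm ch}$ therefore have charges $(p,-p)$ with $p=\pm1,\pm2$, and (\ref{Xbound}) applies to it.

The vector $\Psi'=W^\dagger\Psi$ is a ground state of $H'$, with the same eigenvalue of $t$ as $\Psi$. Its excess is also small. Indeed, let $\varepsilon(s)$ be the excess of $e^{-isA}\Psi$. Then $L\,d\varepsilon/ds=\av{V-\tilde V}$. The bound (\ref{Vcrude}) also holds for $V^<$, since evolution with $H_0$ preserves the excess. Together with (\ref{tail}), this gives
\[
|d\varepsilon/ds|\le C\big(\sqrt{\varepsilon}+e^{-T/10}\big)\le C\sqrt{\varepsilon+\kappa^2}.
\]
Integrating from $0$ to $\kappa$ and using (\ref{apriori}), we find
\begin{equation}
\label{excess}
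\av{\Psi'|H_0-2E_L|\Psi'}\le C\kappa^2L .
\end{equation}

\section{Relative twist and excitations near $q=\pi/2$}
\label{twistS}

We twist the first chain by $2\pi$ over $R$ cells and leave the second one untouched:
\begin{equation}
U=\exp\Big\{\frac{2\pi i}R\sum_{j=1}^Rj\,\big(S^z_j+\tfrac12\big)\Big\}.
\end{equation}
Let $c_\pm\ge0$ be the excitation energies of the states $U^{\pm1}\Psi'$ with respect to $H'$. For an operator $Y$, write
\[
{\cal C}(Y)=\av{\Psi'|U^\dagger YU+UYU^\dagger-2Y|\Psi'},
\]
so that $c_++c_-={\cal C}(H')$. At most $R+2kT$ of the terms $H_j^{(k)}$ fail to commute with $U$. By (\ref{norms}),
\begin{equation}
\label{rest}
|{\cal C}(H'-H'')|\le CR|\kappa|^3T^4\le CR|\kappa|^{2+1/3}.
\end{equation}

The estimates of Sect.~\ref{scaleS} concern sums over the whole ring. To use them, we repeat the twist $J=\lfloor L/2R\rfloor\ge L/4R$ times, at intervals of $2R$ cells, and call the product $\hat U$. Each local term of $H''$ meets at most one of the twisted intervals. By translation invariance,
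\begin{equation}
\label{array}
J\,{\cal C}(H'')=\av{H''}_++\av{H''}_--2\av{H''}_0 ,
\end{equation}
where the subscripts $\pm$ and $0$ refer to the states $\hat U^{\pm1}\Psi'$ and $\Psi'$. We bound the four contributions to (\ref{array}) in turn.

For $H_0$, the terms odd in the twist cancel. Each twisted bond contributes $2[\cos(2\pi/R)-1](S^x_jS^x_{j+1}+S^y_jS^y_{j+1})$, so that
\begin{equation}
\label{c1}
\av{H_0}_++\av{H_0}_--2\av{H_0}_0\le CL/R^2 .
\end{equation}
Since the excess is nonnegative, (\ref{excess}) and (\ref{c1}) show that all three states have excess at most $C\kappa^2$. By (\ref{Gprop}) and (\ref{scales}), all three have $\av{G_{L,n}}\le C\kappa^2L$.

For the first-order term, (\ref{Vbound}) and (\ref{tail}) now give, in each of the three states,
\begin{equation}
\label{c2}
|\kappa\av{\tilde V}|\le CL|\kappa|^3T^{-\theta}n^{1+\delta}+CL|\kappa|e^{-T/10}
\le CL|\kappa|^{2+\theta/6-\delta}.
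\end{equation}

For the charged second-order term, (\ref{Xbound}) and (\ref{norms}) give, again in each state,
\begin{equation}
\label{c3}
\kappa^2\Big|\sum_j\av{X_j^{\rm ch}}\Big|\le CL\kappa^4T^2n^2(T/n)^{2\theta}
\le CL|\kappa|^{2+(5\theta-1)/3}.
\end{equation}

The neutral term $X_j^0$ is invariant under uniform rotations of the first chain about $z$. Over its support, which has at most $2T+1$ cells, the twist angle varies by at most $CT/R$ modulo $2\pi$. Therefore
\begin{equation}
\label{c4}
\kappa^2\sum_j\|\hat U^{\mp1}X_j^0\hat U^{\pm1}-X_j^0\|\le CL\kappa^2T^4/R\le CL|\kappa|^{2+1/3}.
\end{equation}

Now $\theta/6-\delta>0.0335$ and $(5\theta-1)/3>0.041$, and both exceed $1/30$. Combining (\ref{rest})--(\ref{c4}), we arrive at
\begin{equation}
\label{cost}
c_+\le c_++c_-\le C\Big(\frac1R+R\,|\kappa|^{2+1/30}\Big)\le C|\kappa|^{61/60}.
\end{equation}

It remains to find the wavevector of the trial state $\Phi=WU\Psi'$, whose excitation energy with respect to $H$ is $c_+$. For spin $\frac12$ we have $e^{2\pi i(S^z+1/2)}=1$, and shifting the summation index in $U$ gives
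\begin{equation}
tUt^{-1}=-U\,e^{-2\pi im},\qquad m=\frac1R\sum_{j=1}^RS_j^z .
\end{equation}
Since $t$ is a translation by two sites of (\ref{hamil}), $t\Psi'=e^{2iq_0}\Psi'$. Eqs.~(\ref{mbound}) and (\ref{excess}) then yield
\begin{equation}
\|(t+e^{2iq_0})\Phi\|\le2\pi\|m\Psi'\|\le C(\kappa^2+1/R)^{1/2}\le C|\kappa|^{1/2}.
\end{equation}
Call the last member $\eta$, and expand $\Phi$ in eigenstates of $H$ of definite wavevector $q$. Those with
\[
2|\cos(q-q_0)|=|e^{2iq}+e^{2iq_0}|\le2\eta
\]
carry at least three quarters of the weight. One of them therefore has excitation energy at most $\frac43c_+$. Together with (\ref{cost}), this proves the theorem. $\square$

\section{Discussion}
\label{discS}

The same estimates bound the dimerization. Consider any state whose energy is at most $E_{\rm gs}+\kappa^2L$, for instance a symmetry-breaking combination of two nearly degenerate ground states. Its excess is at most $C\kappa^2$ by (\ref{Vcrude}). The transverse part of $({\bf S}_j-{\bf S}_{j+1})\cdot{\bf S}'_j$ has charges $\pm(1,-1)$. We apply (\ref{Xbound}) with $T=M$ to this part, and to its images under global rotations. The result is
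\begin{equation}
\frac1L\Big|\sum_j\av{({\bf S}_j-{\bf S}_{j+1})\cdot{\bf S}'_j}\Big|\le C|\kappa|^{2\theta},\qquad2\theta>0.45 .
\end{equation}

The geometry of the zig-zag entered the proof only through the factor ${\bf b}_j$ in $V_j$. Let the chains be coupled instead by $\kappa\sum_{j,r}g_r\,{\bf S}_j\cdot{\bf S}'_{j+r}$, with finitely many nonzero $g_r$ satisfying
\begin{equation}
\label{frust}
\sum_r(-1)^rg_r=0 .
\end{equation}
The Laurent polynomial $\sum g_rz^r$ is then divisible by $1+z$, and the coupling is a finite combination of terms $\sum_j{\bf b}_j\cdot{\bf S}'_{j+r}$. Every step above applies, with constants depending on the $g_r$. There is thus an eigenstate of excitation energy at most $C|\kappa|^{61/60}$ whose momentum transfer per cell is $\pi+O(|\kappa|^{1/2})$. The ordinary ladder violates (\ref{frust}), in agreement with its predicted linear gap.

The class (\ref{frust}) includes the cross-coupled ladder at $J_\perp=2J_\times$. For that model Starykh and Balents\cite{SB} found that relevant couplings are generated at second order, giving a gap of order $\kappa^2$. If so, no argument valid for the whole class can produce an exponent larger than two. A proof of the exponential law for (\ref{hamil}) would have to use the reflection symmetry of the zig-zag and the exact scaling dimensions of the Heisenberg chain. We have used neither. The value $61/60$ reflects the crude exponent $\theta$, whose expected optimal value is $\frac12$, and the use of operator norms in (\ref{norms}).

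The theorem gives no lower bound on the gap, and does not determine the spin of the state that it produces. It does not establish that the ground state is dimerized. If translation symmetry were broken with period four, the state in (\ref{main}) could be one of the degenerate ground states. For ferromagnetic $\kappa_1$ the theorem is compatible both with the critical phase conjectured in Ref.~\onlinecite{AS} and with the tiny gap of Ref.~\onlinecite{IQ}. For either sign, it excludes a gap of order $|\kappa_1|$ above a unique or dimerized ground state.

\appendix

\section{Complex rotations}

We prove (\ref{MS}) by the method of McBryan and Spencer,\cite{MS} in the operator form of Koma and Tasaki.\cite{KT} The rotation depends on imaginary time, and its time derivative is controlled by (\ref{GD}).

Let $\hat H=H_0-2E_L$. We have $\|\Pi X\Pi\|\le e^{2K}\|e^{-L\hat H}Xe^{-L\hat H}\|$. Place the support of $X$ in $|j|\le\ell$. We may assume $\Lambda=\ln(L/8\ell)>0$, since the bound is otherwise trivial. Define
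\begin{equation}
\alpha(x,\tau)=\theta\min\Big\{\Lambda,\max\Big(0,\ln\frac L{4r}\Big)\Big\},\qquad r=\sqrt{x^2+2\tau^2}.
\end{equation}
Suppose first that only the first chain is rotated, and that its charge $p$ is nonzero. Put
\[
\Omega(\tau)={\rm sgn}(p)\sum_j\alpha(j,\tau)\,b_j^z .
\]
Then $\Omega(L)=0$. On the support of $X$, the coefficient of $S_j^z$ in $\Omega(0)$ is $2\theta\Lambda\,{\rm sgn}(p)$. Hence $X=e^{-2\theta\Lambda|p|}e^{\Omega(0)}Xe^{-\Omega(0)}$, and
\begin{equation}
\label{sandwich}
\|e^{-L\hat H}Xe^{-L\hat H}\|\le e^{-2\theta\Lambda}\|X\|\prod_\pm\|e^{\pm\Omega(0)}e^{-L\hat H}\| .
\end{equation}

To bound the last factors, consider $u(s)=e^{\pm\Omega(L-s)}e^{-s\hat H}u_0$ for $0\le s\le L$. The rate of change of $\|u\|$ is governed by the Hermitian part of $e^{\pm\Omega}\hat He^{\mp\Omega}\pm\partial_\tau\Omega$. This Hermitian part is
\[
\hat H\pm\partial_\tau\Omega+\sum_j(\cosh d_j-1)(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}),
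\]
where $d_j=\alpha(j+1,\tau)-\alpha(j-1,\tau)$. Each spin-flip term has norm $\frac12$. Using (\ref{GD}) for the first two terms, we get
\begin{equation}
\frac{d}{ds}\ln\|u\|\le\frac12\sum_j\big[(\partial_\tau\alpha(j,\tau))^2+\cosh d_j-1\big],\qquad\tau=L-s .
\end{equation}

We now replace the sum by an integral. The Schwarz inequality gives $\sum_jd_j^2\le4\int(\partial_x\alpha)^2dx$. The quartic remainder of the hyperbolic cosine has a bounded sum and time integral, because $|\nabla\alpha|\le C/\max(r,\ell)$. The sum of $(\partial_\tau\alpha)^2$ differs from its integral by at most its total variation in $x$, which is below $C/(\ell^2+\tau^2)$. The logarithm of the product in (\ref{sandwich}) is therefore at most
\begin{equation}
C+\int_{\mathbb R^2}\big[\tfrac12(\partial_\tau\alpha)^2+(\partial_x\alpha)^2\big]dx\,d\tau
=C+\sqrt2\,\pi\theta^2\Lambda=C+\theta\Lambda .
\end{equation}
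The right side of (\ref{sandwich}) is thus at most $Ce^{-\theta\Lambda}\|X\|$. If both charges are nonzero, we rotate both chains, and the two gains multiply. This proves (\ref{MS}).

\section{The loop model}

Write ${\bf S}_j\cdot{\bf S}_{j+1}=\frac14-p_j$, where $p_j$ is the singlet projector, and let $Z(L,\beta)=\Tr\exp(\beta\sum_jp_j)$. The expansion of $Z$ is an integral over configurations of rungs, placed on the bonds at times in $[0,\beta]$. Each rung has weight $\frac12$ and each resulting loop has weight 2.\cite{AN,ADW}

We regard the even bonds as time lines. A rung on an even bond {\it cuts} that line, and a rung on an odd bond {\it bridges} the two neighboring lines. The loops are the boundaries of the clusters so formed. With $k$ clusters, $n_b$ bridges and $n_c$ cuts, Euler's relation on the torus gives $2k+n_b-n_c-2\chi$ loops, where $\chi\in\{0,1\}$. The weight is thus $4^{k-n_c-\chi}$. Up to a density between $\frac14$ and 4, the loop measure $\mathbb P$ is the quantum random-cluster measure with cluster weight 4, bridge intensity 1 and cut intensity $\frac14$. This is its self-dual point.

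We use the standard domain Markov property, FKG inequality and monotonicity in boundary conditions of this measure.\cite{Grimmett} An event is increasing if it is preserved by adding bridges or removing cuts. We also use the strong Russo-Seymour-Welsh (RSW) property, proved on the square lattice in Ref.~\onlinecite{DST} and for the quantum model by Duminil-Copin, Li and Manolescu.\cite{DLM} It states that a rectangle is crossed, in either direction, with probability bounded below in terms of its aspect ratio alone. This holds for any boundary conditions imposed at a distance proportional to its size.

Let $n$ be large and even. Consider an annular band of width about $n/2$ and circumference $n$ or $2n$, winding in space or in time. Let ${\cal A}$ be an increasing event that depends only on a strip of bounded width in the middle of the band. Denote by $\phi^0$ and $\phi^1$ the free and wired measures on the band. We claim that
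\begin{equation}
\label{mix}
\phi^0({\cal A})\ge c\,\phi^1({\cal A}).
\end{equation}
By RSW and FKG, with $\phi^0$-probability at least $c$ there is an open circuit winding around the band on each side of the strip. Condition on the two outermost such circuits. Between them the measure has each circuit wired, and joining the two wirings changes probabilities by a factor of at most 4. The measure so obtained dominates $\phi^1$, which proves (\ref{mix}).

Whatever the configuration outside the band, the conditional random-cluster probability of ${\cal A}$ lies between $\phi^0({\cal A})$ and $\phi^1({\cal A})$. Take a torus containing the band, and the torus obtained by doubling it in the direction across the band. The latter contains two disjoint copies of the band, with events ${\cal A}$ and ${\cal A}'$. It follows from (\ref{mix}) that
\begin{equation}
\label{double}
\mathbb P_{\rm doubled}({\cal A}\cap{\cal A}')\le C\,\mathbb P({\cal A})^2 .
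\end{equation}

We apply this to two increasing events. The first is that a given even bond carries no rung. It opens the ring, so that
\[
Z(2n,n)\,\mathbb P_{\rm doubled}({\cal A}\cap{\cal A}')=\big[Z(n,n)\,\mathbb P({\cal A})\big]^2 .
\]
By (\ref{double}), $Z(2n,n)\ge cZ(n,n)^2$.

The second event is that, during a given unit time interval, no even bond carries a rung and every odd bond carries at least one. It inserts into the trace the operator $\prod_{j\ {\rm odd}}(e^{p_j}-1)$, which has rank one. The doubled trace again factorizes:
\[
Z(2n,2n)\,\mathbb P_{\rm doubled}({\cal A}\cap{\cal A}')=\big[Z(2n,n)\,\mathbb P({\cal A})\big]^2 .
\]
Hence $Z(2n,2n)\ge cZ(2n,n)^2$.

With a common constant $c$, the two inequalities give $cZ(2n,2n)\ge[cZ(n,n)]^4$. Iterating,
\[
cZ(n,n)\le\lim_{k\to\infty}\big[cZ(2^kn,2^kn)\big]^{4^{-k}}=e^{(1/4-e_0)n^2},
\]
where the limit follows from $e^{-LE_L}\le\Tr e^{-Lh}\le2^Le^{-LE_L}$. This is (\ref{torus}) for large $L$. The finitely many remaining lengths are covered by increasing $\gamma$.

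\begin{thebibliography}{99}
\bibitem{MG} C. K. Majumdar and D. K. Ghosh, J. Math. Phys. {\bf 10}, 1388 (1969).
\bibitem{AKLT} I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. {\bf 115}, 477 (1988).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961); I. Affleck and E. H. Lieb, Lett. Math. Phys. {\bf 12}, 57 (1986).
\bibitem{Shelton} D. G. Shelton, A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. B {\bf 53}, 8521 (1996).
\bibitem{WA} S. R. White and I. Affleck, Phys. Rev. B {\bf 54}, 9862 (1996).
\bibitem{AS} D. Allen and D. S\'en\'echal, Phys. Rev. B {\bf 55}, 299 (1997); cond-mat/9606007.
\bibitem{NGE} A. A. Nersesyan, A. O. Gogolin and F. H. L. Essler, Phys. Rev. Lett. {\bf 81}, 910 (1998).
\bibitem{IQ} C. Itoi and S. Qin, Phys. Rev. B {\bf 63}, 224423 (2001).
\bibitem{Furukawa} S. Furukawa, M. Sato, S. Onoda and A. Furusaki, Phys. Rev. B {\bf 86}, 094417 (2012).
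\bibitem{Soos} Z. G. Soos, A. Parvej and M. Kumar, arXiv:1603.02108.
\bibitem{DLS} F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{KLS} T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. {\bf 53}, 1019 (1988).
\bibitem{LS} E. H. Lieb and P. Schupp, Phys. Rev. Lett. {\bf 83}, 5362 (1999); math-ph/9910037.
\bibitem{WY} E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA {\bf 49}, 910 (1963); E. H. Lieb, Adv. Math. {\bf 11}, 267 (1973).
\bibitem{Campanato} S. Campanato, Ann. Scuola Norm. Sup. Pisa {\bf 17}, 175 (1963); M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. {\bf 40}, 803 (1987).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. {\bf 60}, 061101 (2019).
\bibitem{LM} E. Lieb and D. Mattis, J. Math. Phys. {\bf 3}, 749 (1962).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966).
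\bibitem{HW} M. B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72}, 045141 (2005).
\bibitem{SB} O. A. Starykh and L. Balents, Phys. Rev. Lett. {\bf 93}, 127202 (2004).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{KT} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).
\bibitem{ADW} M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincar\'e {\bf 21}, 2737 (2020).
\bibitem{Grimmett} G. Grimmett, {\it Probability on Graphs} (Cambridge University Press, 2010), Chaps. 8 and 9.
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. {\bf 349}, 47 (2017).
\bibitem{DLM} H. Duminil-Copin, J.-H. Li and I. Manolescu, Electron. J. Probab. {\bf 23}, no. 96 (2018); arXiv:1711.02338, Secs. 1.3 and 5.
\end{thebibliography}
\end{document}
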